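\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cUA}{\mathcal{UA}}
\newcommand{\cST}{\mathcal{ST}}
\DeclareMathOperator{\wgt}{wgt}
\DeclareMathOperator{\ssi}{ssi}
\DeclareMathOperator{\nbar}{bar}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{U--turn alternating sign matrices and symplectic shifted tableaux:
short proofs of the bijection and the weighted enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and King matched generalised U--turn alternating sign matrices
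bijectively with symplectic shifted tableaux. Using an earlier tableau
identity, they deduced that a weighted sum over these matrices is a deformed
Weyl denominator times a deformed symplectic character. We prove both results
from the definitions. The bijection is read off from one array of partial
sums. The enumeration rests on a geometric series summed inside a determinant:
once a zero part is appended, a pair of rows joined by a U--turn is evaluated
by applying this one summation twice.
\end{abstract}

\section{Introduction}

U--turn alternating sign matrices (UASMs) come from the work of
Tsuchiya~\cite{T98} and Kuperberg~\cite{K02} on square ice with a reflecting
boundary. Hamel and King~\cite{HK05} studied a wider class, the $\mu$--UASMs,
whose column sums are prescribed by a strict partition $\mu=\lambda+\delta$,
where $\delta=(n,n-1,\ldots,1)$. Their main result has two parts. The first is
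that an explicit map $\Psi$ is a bijection from the symplectic shifted tableaux
of shape $\mu$ to the $\mu$--UASMs. The second is the weighted enumeration
\begin{equation}
\sum_{UA\in\cUA^{\lambda+\delta}(2n)}
t^{\ssi(UA)+\nbar(UA)}\,(1+t)^{\nneg(UA)}\,x^{\wgt(UA)}
= D_{sp(2n)}(x;t)\ sp_\lambda(x;t),
\label{main}
\end{equation}
a symplectic analogue of Tokuyama's identity~\cite{T88}. The notation is
explained below. In~\cite{HK05} the bijection is established by an induction
and a case analysis of adjacent diagonals. It is then used to transfer to
matrices a tableau identity whose proof is the subject of a separate
paper~\cite{HK02}. Here both parts are proved for all $n$ and $\lambda$, and the
tableau identity comes out as a corollary.

Several other routes to (\ref{main}) and its generalisations are now known.
Hamel and King gave one by jeu de taquin on primed tableaux~\cite{HK07}, and
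another by non-intersecting lattice paths and flagged Jacobi--Trudi
determinants~\cite{HK16}. Ivanov~\cite{I12} used the Yang--Baxter equation
together with two relations at the U--turn, the caduceus and fish relations.
Motegi, Sakai and Watanabe~\cite{MSW18} used the Izergin--Korepin technique.
Further operator methods for such models appear in~\cite{BS16,Z22}. The proof
given here needs none of these tools, nor Weyl's character formula. Its algebra
consists of a finite geometric series and the elementary properties of
determinants.

Several ingredients are old. The encoding by chains of partitions in Section~4
is that of monotone triangles~\cite{MRR83} and corner sums~\cite{RR86}, and
monotone triangles were already used in the symplectic setting in~\cite{HK02}.
For the bijection we claim only a short verification, in which each defining
condition is translated directly and the resulting map is seen to be $\Psi$.
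Lemma~\ref{onerow} is a one-row form of Tokuyama's identity. Summing an
antisymmetric function over interlacing rows, with modified weights at the end
points, is the method of Elkies, Kuperberg, Larsen and
Propp~\cite[Section~4]{EKLP92}. Related summation operators were developed by
Fischer~\cite{F09}, and applied to halved monotone triangles by
Fischer~\cite{F07} and H\"ongesberg~\cite{H19}. These works are the closest to
ours in method. Identifying the character by specialising $t$ is a device used
in~\cite{BBF11,I12}.

The step which, to our knowledge, is new is the treatment of the U--turn. After
a zero part is appended and $x$ is rescaled, the two rows of a U--turn become
ordinary Tokuyama rows with their end point weights interchanged, and no
boundary weight remains. The product of their two multipliers is invariant under
inversion of the earlier variables. The symplectic identity then follows by
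antisymmetrising.

Sections~2 and~3 define the matrices and the tableaux, and Section~4 proves the
bijection. In Section~5 the weight of a matrix is written in terms of its chain.
The sum over chains is carried out in Section~6.

\section{Alternating Sign Matrices}

A partition $\nu$ is \emph{strict} if its parts, meaning its non-zero entries,
are distinct. We write $\ell(\nu)$ for the number of parts, $|\nu|$ for the sum
of the entries, and $q\in\nu$ if $q$ is a part. The symbol $[P]$ is $1$ if the
statement $P$ holds and $0$ otherwise. Throughout, $\mu=\lambda+\delta$ is a
strict partition of length $n$, and $m=\mu_1$.

We number the rows of a $2n\times m$ matrix $(a_{rq})$ \emph{from the bottom},
and label row $r$ by the $r$th letter of the alphabet
\[
\ov1<1<\ov2<2<\cdots<\ov n<n .
\]
Thus row $2k-1$ is \emph{barred}, with label $\ov k$, and row $2k$ is
\emph{unbarred}, with label $k$. The partial row and column sums are
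\[
h_{rq}=\sum_{p\geq q}a_{rp},\qquad c_{rq}=\sum_{s\leq r}a_{sq},
\]
with $h_{r,m+1}=c_{0q}=0$.

\begin{Definition}
The set $\cUA^\mu(2n)$ of $\mu$--UASMs consists of the $2n\times m$ matrices
$UA=(a_{rq})$ such that, for $1\leq r\leq 2n$, $1\leq q\leq m$ and
$1\leq k\leq n$,
\[
\begin{array}{llll}
{\rm(UA1)}& a_{rq}\in\{-1,0,1\};\qquad\qquad &{\rm(UA4)}& h_{2k-1,1}+h_{2k,1}=1;\\
{\rm(UA2)}& h_{rq}\in\{0,1\}; &{\rm(UA5)}& c_{2n,q}=[q\in\mu].\\
{\rm(UA3)}& c_{rq}\in\{0,1\};&&
\end{array}
\]
\end{Definition}

A zero of $UA$ is \emph{positive} if the nearest non-zero entry to its right
exists and is $1$. By (UA2), the ones and positive zeros occupy exactly the
sites with $h_{rq}=1$. The \emph{signature matrix} $\phi(UA)$ of~\cite{HK05} has
$+$ at these sites and $-$ elsewhere. We write $1$ and $0$ for these signs. Then
$\phi(UA)=(h_{rq})$, and $\phi^{-1}$ is given by $a_{rq}=h_{rq}-h_{r,q+1}$.

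Let $\nneg(UA)$ be the number of entries $-1$. Let $m_k$ and $m_{\ov k}$ count
the ones and positive zeros in the rows labelled $k$ and $\ov k$, and put
\begin{equation}
\nbar(UA)=\sum_{k=1}^n m_{\ov k},\qquad
x^{\wgt(UA)}=\prod_{k=1}^n x_k^{m_k-m_{\ov k}}.
\label{wgt}
\end{equation}
A positive zero in an unbarred row is a \emph{site of special interest} if the
nearest non-zero entry below it is $1$. A positive zero in a barred row is such
a site if that entry is $-1$ or does not exist. The number of these sites is
$\ssi(UA)$. By (UA3), the nearest non-zero entry below $(r,q)$ is $1$ exactly
when $c_{r-1,q}=1$. The sites of special interest are therefore given by
\begin{equation}
\begin{array}{ll}
h_{rq}=1\ \text{ and }\ c_{r-1,q}=1\quad&\text{in an unbarred row},\\
h_{rq}=1\ \text{ and }\ c_{rq}=0&\text{in a barred row}.
\end{array}
\label{ssi}
\end{equation}
In each line $a_{rq}=0$ is automatic, since the first condition excludes $-1$
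and the second excludes $1$.

\section{Symplectic Shifted Tableaux}

The shifted diagram of a strict partition $\nu$ is
$SF^\nu=\{(i,j): 1\leq i\leq j<i+\nu_i\}$, in matrix coordinates. Its $q$th
diagonal consists of the boxes with $j-i+1=q$. These lie in rows
$1,\ldots,\nu'_q$, where $\nu'_q$ is the number of parts of $\nu$ that are at
least $q$.

\begin{Definition}
The set $\cST^\mu(n,\ov n)$ of symplectic shifted tableaux consists of the
fillings $ST$ of $SF^\mu$ by the letters $\ov1,1,\ldots,\ov n,n$ such that
\begin{itemize}
\item[\rm(a)] the entries weakly increase along rows and down columns;
\item[\rm(b)] the entries strictly increase down diagonals;
\item[\rm(c)] the entry in box $(k,k)$ is $\ov k$ or $k$, for $1\leq k\leq n$.
\end{itemize}
\end{Definition}

Let $\psi(ST)$ be the $2n\times m$ matrix whose $(r,q)$ entry is $1$ if the
$r$th letter occurs on the $q$th diagonal of $ST$, and $0$ otherwise. The map of
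Hamel and King is $\Psi=\phi^{-1}\circ\psi$. We borrow their example, in which
$n=5$ and $\mu=(9,7,6,2,1)$:
\begin{equation}
ST=\begin{array}{ccccccccc}
\ov1&1&\ov2&2&\ov3&\ov3&\ov4&4&5\\
&\ov2&\ov2&2&3&\ov4&\ov4&4&\\
&&3&\ov4&4&4&4&4&\\
&&&4&4&&&&\\
&&&&\ov5&&&&
\end{array}
\label{exST}
\end{equation}

\section{The bijection}

For partitions $\kappa$ and $\nu$, write $\kappa\prec\nu$ if
$\nu'_q-\kappa'_q\in\{0,1\}$ for all $q\geq1$. Since $\nu'_q\geq j$ is
equivalent to $\nu_j\geq q$, this is the usual interlacing condition
$\nu_1\geq\kappa_1\geq\nu_2\geq\kappa_2\geq\cdots$. A \emph{$\mu$--chain} is a
sequence of strict partitions
\[
\emptyset=\nu^0\prec\nu^1\prec\cdots\prec\nu^{2n}=\mu
\qquad\text{with}\qquad \ell(\nu^{2k})=k\quad(1\leq k\leq n).
\]

\begin{Theorem}[Hamel and King]\label{bij}
For every strict partition $\mu$ of length $n$, the map $\Psi$ is a bijection
from $\cST^\mu(n,\ov n)$ to $\cUA^\mu(2n)$.
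\end{Theorem}

\begin{proof}
We identify both sets with the set of $\mu$--chains. For any sequence of strict
partitions $\emptyset=\nu^0,\nu^1,\ldots,\nu^{2n}$ put $d_{rq}=(\nu^r)'_q$.

The shifted diagrams inside $SF^\mu$ are the subsets closed under moving left or
up within $SF^\mu$. So fillings satisfying (a) correspond bijectively to nested
sequences ending in $\mu$, with the first $r$ letters filling $SF^{\nu^r}$. The
$r$th letter then occurs $d_{rq}-d_{r-1,q}$ times on the $q$th diagonal.
Diagonals weakly increase by (a). Hence (b) says that $\nu^{r-1}\prec\nu^r$ for
all $r$, and (c) says that $\ell(\nu^{2k})=d_{2k,1}=k$ for all $k$.

Matrices satisfying (UA3) correspond bijectively to arbitrary sequences of
strict partitions with parts at most $m$, by the rule $c_{rq}=[q\in\nu^r]$.
Since $a_{rq}=c_{rq}-c_{r-1,q}$, condition (UA1) is automatic, and summing along
a row gives
\begin{equation}
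h_{rq}=d_{rq}-d_{r-1,q}.
\label{hd}
\end{equation}
Hence (UA2) says that $\nu^{r-1}\prec\nu^r$, (UA4) says that
$\ell(\nu^{2k})-\ell(\nu^{2k-2})=1$, and (UA5) says that $\nu^{2n}=\mu$.

If $ST$ and $UA$ have the same chain, then $\psi(ST)$ and $\phi(UA)$ both equal
$(d_{rq}-d_{r-1,q})$. The bijection obtained is therefore $\Psi$.
\end{proof}

For the tableau (\ref{exST}) the matrix is as follows, with $\nu^r$ shown beside
row $r$:
\begin{equation}
\Psi(ST)=\left[\begin{array}{rrrrrrrrr}
0&0&0&0&0&0&0&-1&1\\
1&0&0&0&0&0&0&0&0\\
0&0&0&0&0&0&0&1&0\\
-1&1&0&-1&0&0&1&0&0\\
1&0&-1&1&0&0&0&0&0\\
0&0&0&-1&0&1&0&0&0\\
0&-1&0&1&0&0&0&0&0\\
0&0&1&0&0&0&0&0&0\\
-1&1&0&0&0&0&0&0&0\\
1&0&0&0&0&0&0&0&0
\end{array}\right]
\begin{array}{l}
(9,7,6,2,1)\\(8,7,6,2,1)\\(8,7,6,2)\\(7,6,2)\\(6,4,1)\\
(6,3)\\(4,3)\\(3,2)\\(2)\\(1)
\end{array}
\label{exUA}
\end{equation}

\section{Weightings}

For $\nu\in\Z^{k+1}$ and $\kappa\in\Z^k$ define
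\begin{equation}
W_{\alpha,\beta}(\nu,\kappa)=\prod_{j=1}^k
\Big(\alpha\,[\nu_j\geq\kappa_j>\nu_{j+1}]
+\beta\,[\nu_j>\kappa_j\geq\nu_{j+1}]\Big).
\label{W}
\end{equation}
This vanishes unless $\nu$ is strictly decreasing and
$\nu_j\geq\kappa_j\geq\nu_{j+1}$ for all $j$. In that case the $j$th factor is
$\alpha$ if $\kappa_j=\nu_j$, is $\beta$ if $\kappa_j=\nu_{j+1}$, and is
$\alpha+\beta$ otherwise.

For $\rho,\nu\in\Z^k$ and $\kappa\in\Z^{k-1}$ put
\begin{equation}
V(\rho,\nu,\kappa;z)=z^{|\rho|-2|\nu|+|\kappa|}\;
W_{1,t}\big((\rho,0),\nu\big)\;W_{t,1}(\nu,\kappa),
\label{V}
\end{equation}
where $(\rho,0)$ is $\rho$ with an entry $\rho_{k+1}=0$ appended. In a
$\mu$--chain we regard both $\nu^{2k-1}$ and $\nu^{2k}$ as elements of $\Z^k$.
The former has $k-1$ or $k$ parts, so only its last entry can be zero.

\begin{Lemma}\label{weight}
Put $x_k=ty_k$ for $1\leq k\leq n$. If $UA\in\cUA^\mu(2n)$ has chain $(\nu^r)$,
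then
\[
t^{\ssi(UA)+\nbar(UA)}(1+t)^{\nneg(UA)}x^{\wgt(UA)}
=t^{|\lambda|}\prod_{k=1}^n V(\nu^{2k},\nu^{2k-1},\nu^{2k-2};y_k).
\]
\end{Lemma}

\begin{proof}
Fix $k$, write $(\rho,\nu,\kappa)=(\nu^{2k},\nu^{2k-1},\nu^{2k-2})$, and let
$\varepsilon=[\nu_k=0]=k-\ell(\nu)$. We use (\ref{ssi}) and (\ref{hd}) to find
the contributions of the rows labelled $\ov k$ and $k$ to the left-hand side.

In the barred row $h_{rq}=\nu'_q-\kappa'_q$, so $m_{\ov k}=|\nu|-|\kappa|$. The
entries $-1$ are at the parts of $\kappa$ that are not parts of $\nu$, that is,
at the $\kappa_j$ with $\nu_j>\kappa_j>\nu_{j+1}$. The sites of special interest
are those with $h_{rq}=1$ and $q\notin\nu$. At a part $q=\nu_j$ we have
$h_{rq}=j-\kappa'_q$, which is $1$ unless $\kappa_j=\nu_j$. So there are
$m_{\ov k}-\ell(\nu)+\#\{j<k:\kappa_j=\nu_j\}$ such sites, and the row
contributes
\[
(t^2x_k^{-1})^{|\nu|-|\kappa|}\;t^{\varepsilon-k}\;W_{t,1}(\nu,\kappa).
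\]

In the unbarred row, likewise, $m_k=|\rho|-|\nu|$ and the entries $-1$ are at
the $\nu_j$ with $\rho_j>\nu_j>\rho_{j+1}$. The sites of special interest are
the parts $q=\nu_j$ at which $h_{rq}=\rho'_q-j$ is $1$, that is, those with
$\nu_j=\rho_{j+1}>0$. The product $W_{1,t}((\rho,0),\nu)$ has a factor $t$ for
each of these, and one more if $\nu_k=0$. So the row contributes
\[
x_k^{|\rho|-|\nu|}\;t^{-\varepsilon}\;W_{1,t}\big((\rho,0),\nu\big).
\]

When the two contributions are multiplied $\varepsilon$ cancels, leaving
$t^{|\rho|-|\kappa|-k}\,V(\rho,\nu,\kappa;y_k)$. The exponents
$|\rho|-|\kappa|-k$ add up over $k$ to $|\mu|-|\delta|=|\lambda|$.
\end{proof}

In square ice terms $\varepsilon$ is the direction of the arrow on the $k$th
U--turn. Its cancellation is the reason that the boundary needs no further
attention.

In the example (\ref{exUA}) we have $|\lambda|=10$, and the five factors $V$ are
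\[
1+t,\qquad t(1+t)\,y_2^{-1},\qquad t^2(1+t)^2,\qquad
t^4(1+t)^2\,y_4^4,\qquad t^4(1+t).
\]
The weight is thus $t^{21}(1+t)^7y_2^{-1}y_4^4=t^{18}(1+t)^7x_2^{-1}x_4^4$, in
agreement with~\cite{HK05}.

\section{Weighted Enumeration}

It remains to define the right-hand side of (\ref{main}) and to sum over chains.

\begin{Definition}[King~\cite{K76}]
A symplectic tableau $T$ of shape $\lambda$ is a filling of the ordinary Young
diagram of $\lambda$ by the letters $\ov1,1,\ldots,\ov n,n$, weakly increasing
along rows and strictly increasing down columns, in which $\ov k$ and $k$ occur
only in the first $k$ rows.
\end{Definition}

For a tableau, shifted or not, $\nbar$ and $x^{\wgt}$ are defined as in
(\ref{wgt}), with $m_k$ and $m_{\ov k}$ counting the entries $k$ and $\ov k$.
Summing over the symplectic tableaux of shape $\lambda$, set
\[
sp_\lambda(x)=\sum_T x^{\wgt(T)},\qquad
sp_\lambda(x;t)=\sum_T t^{2\nbar(T)}x^{\wgt(T)}.
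\]
The deformed denominator is
\[
D_{sp(2n)}(x;t)=\prod_{i=1}^n x_i^{n-i+1}(1+tx_i^{-2})
\prod_{1\leq i<k\leq n}(1+tx_i^{-1}x_k)(1+tx_i^{-1}x_k^{-1}).
\]
We keep the substitution $x_k=ty_k$ and abbreviate
\[
P_k(t)=(1+ty_k^2)\prod_{i<k}(1+ty_ky_i)(1+ty_ky_i^{-1}).
\]
Then
\begin{equation}
sp_\lambda(x;t)=t^{|\lambda|}sp_\lambda(y),\qquad
D_{sp(2n)}(x;t)=\prod_{k=1}^n y_k^{-k}P_k(t).
\label{rescale}
\end{equation}
The first equality holds because the entries $k$ and $\ov k$ have weights $ty_k$
and $ty_k^{-1}$. The second follows from
$x_i(1+tx_i^{-1}x_k^{-1})=y_k^{-1}(1+ty_ky_i)$, applied to every pair $i\leq k$.

From now on $t,y_1,\ldots,y_n$ are regarded as the independent variables. For
$\kappa\in\Z^k$ we use the $k\times k$ determinants
\[
\Delta_\kappa(u_1,\ldots,u_k)=\det\big(u_i^{\kappa_j}\big),\qquad
C_\kappa=\det\big(y_i^{\kappa_j}-y_i^{-\kappa_j}\big),
\]
both equal to $1$ when $k=0$. The first lemma sums over a single row.

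\begin{Lemma}\label{onerow}
If $k\geq0$ and $\nu\in\Z^{k+1}$ is weakly decreasing, then
\[
\sum_{\kappa\in\Z^k}W_{\alpha,\beta}(\nu,\kappa)\,z^{|\nu|-|\kappa|}\,
\Delta_\kappa(u_1,\ldots,u_k)
=\Delta_\nu(u_1,\ldots,u_k,z)\prod_{i=1}^k\frac{\alpha u_i+\beta z}{u_i-z}.
\]
\end{Lemma}

\begin{proof}
Both sides are homogeneous of degree $|\nu|$ in $u_1,\ldots,u_k,z$, so we may
take $z=1$. The index $\kappa_j$ occurs only in the $j$th factor of (\ref{W})
and the $j$th column of $\Delta_\kappa$. We can therefore sum within each
column, using
\[
\alpha\sum_{\nu_j\geq q>\nu_{j+1}}u^q+\beta\sum_{\nu_j>q\geq\nu_{j+1}}u^q
=\frac{\alpha u+\beta}{u-1}\,\big(u^{\nu_j}-u^{\nu_{j+1}}\big).
\]
Taking the fractions out of the rows leaves
$\det(u_i^{\nu_j}-u_i^{\nu_{j+1}})$. This equals $\Delta_\nu(u_1,\ldots,u_k,1)$:
in the latter, subtract column $j+1$ from column $j$ for $j=1,\ldots,k$ in turn,
and expand along the last row.
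\end{proof}

The second lemma applies the first twice, to sum over a pair of rows.

\begin{Lemma}\label{tworows}
If $\rho$ is a strict partition of length $k\geq1$, then
\[
\sum_{\kappa\prec\nu\prec\rho}V(\rho,\nu,\kappa;y_k)\,C_\kappa
=(-1)^k\frac{P_k(t)}{P_k(-1)}\,C_\rho,
\]
where the sum is over strict partitions $\nu$ and $\kappa$ with
$\ell(\kappa)=k-1$.
\end{Lemma}

\begin{proof}
The sum is unchanged if it is extended to all $\nu\in\Z^k$ and
$\kappa\in\Z^{k-1}$. Indeed, $V\neq0$ forces the interlacing inequalities and
$\nu_1>\cdots>\nu_k\geq0$, while $C_\kappa\neq0$ forces the entries of $\kappa$
to be distinct and non-zero.

Apply Lemma~\ref{onerow} to the sum over $\kappa$ with
$(\alpha,\beta,z)=(t,1,y_k^{-1})$, and then to the sum over $\nu$ with
$(\alpha,\beta,z)=(1,t,y_k)$. For $u=(u_1,\ldots,u_{k-1})$ this gives
\begin{equation}
\sum_{\nu,\kappa}V(\rho,\nu,\kappa;y_k)\,\Delta_\kappa(u)
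=M\,\Delta_{(\rho,0)}(u,y_k^{-1},y_k),
\label{twice}
\end{equation}
where
\begin{align*}
M&=\frac{y_k^{-1}+ty_k}{y_k^{-1}-y_k}\;
\prod_{i<k}\frac{(tu_i+y_k^{-1})(u_i+ty_k)}{(u_i-y_k^{-1})(u_i-y_k)}\\
&=(-1)^{k-1}\,\frac{1+ty_k^2}{1-y_k^2}\;
\prod_{i<k}\frac{(1+ty_ku_i)(1+ty_ku_i^{-1})}{(1-y_ku_i)(1-y_ku_i^{-1})}.
\end{align*}
Now put $u_i=y_i^{\sigma_i}$ with $\sigma_i=\pm1$. For every choice of signs
$M=(-1)^{k-1}P_k(t)/P_k(-1)$. Multiply (\ref{twice}) by
$\sigma_1\cdots\sigma_{k-1}$ and add over all choices. By linearity in the rows,
$\Delta_\kappa(u)$ becomes $C_\kappa$, and the determinant on the right becomes
\[
\det\begin{pmatrix}
\big(y_i^{\rho_j}-y_i^{-\rho_j}\big)_{i<k,\,j\leq k}&0\\[3pt]
\big(y_k^{-\rho_j}\big)_{j\leq k}&1\\[3pt]
\big(y_k^{\rho_j}\big)_{j\leq k}&1
\end{pmatrix}.
\]
Subtracting the last row from the one above it and expanding along the last
column shows that this is $-C_\rho$.
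\end{proof}

\begin{Theorem}[Hamel and King]\label{enum}
The identity {\rm(\ref{main})} holds for every partition $\lambda$ with at most
$n$ parts.
\end{Theorem}

\begin{proof}
By Lemma~\ref{weight}, the left-hand side of (\ref{main}) is
$t^{|\lambda|}Z_\mu(t)$, where
\[
Z_\mu(t)=\sum_{\mu\text{--chains}}\ \prod_{k=1}^n
V(\nu^{2k},\nu^{2k-1},\nu^{2k-2};y_k)
\]
is a polynomial in $t$. Removing the last two members of a chain gives the
recurrence $Z_\mu(t)=\sum V(\mu,\nu,\kappa;y_n)Z_\kappa(t)$, summed as in
Lemma~\ref{tworows}, with $Z_\emptyset(t)=1$. That lemma and induction on $n$
yield
\[
Z_\mu(t)=C_\mu\prod_{k=1}^n(-1)^k\frac{P_k(t)}{P_k(-1)}.
\]
Since $P_k(0)=1$, it follows that
\begin{equation}
Z_\mu(t)=Z_\mu(0)\prod_{k=1}^nP_k(t).
\label{factor}
\end{equation}

At $t=0$, by (\ref{W}) and (\ref{V}), a chain contributes exactly when each
triple $(\rho,\nu,\kappa)=(\nu^{2k},\nu^{2k-1},\nu^{2k-2})$ satisfies
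\[
\rho_j\geq\nu_j>\rho_{j+1}\quad(j\leq k),\qquad
\nu_j>\kappa_j\geq\nu_{j+1}\quad(j<k),
\]
and then all its factors $W$ are $1$. For each $k$ subtract $(k,k-1,\ldots,1)$
from $\nu^{2k-1}$ and $\nu^{2k}$, and call the results $\lambda^{2k-1}$ and
$\lambda^{2k}$. This turns the displayed inequalities into weak ones. The
contributing chains thus correspond bijectively to the sequences of partitions
\[
\emptyset=\lambda^0\prec\lambda^1\prec\cdots\prec\lambda^{2n}=\lambda
\qquad\text{with}\qquad\ell(\lambda^{2k})\leq k .
\]
These are the symplectic tableaux $T$ of shape $\lambda$, with $\lambda^r$ the
shape filled by the first $r$ letters. The exponent of $y_k$ is
$|\rho|-2|\nu|+|\kappa|=m_k(T)-m_{\ov k}(T)-k$. Hence
$Z_\mu(0)=sp_\lambda(y)\prod_ky_k^{-k}$, and (\ref{factor}) and (\ref{rescale})
give
\[
t^{|\lambda|}Z_\mu(t)=t^{|\lambda|}sp_\lambda(y)\prod_{k=1}^ny_k^{-k}P_k(t)
=sp_\lambda(x;t)\,D_{sp(2n)}(x;t).\qedhere
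\]
\end{proof}

The identity of~\cite{HK02}, which was the input to~\cite{HK05}, now follows.
For a shifted tableau $ST$, let $\str(ST)$ be the number of maximal
edge-connected sets of boxes with equal entries. Let $\var(ST)$ be the number of
vertically adjacent pairs of equal unbarred entries plus the number of
horizontally adjacent pairs of equal barred entries.

\begin{Corollary}
For every partition $\lambda$ with at most $n$ parts,
\[
\sum_{ST\in\cST^{\lambda+\delta}(n,\ov n)}
t^{\var(ST)+\nbar(ST)}(1+t)^{\str(ST)-n}x^{\wgt(ST)}
=D_{sp(2n)}(x;t)\ sp_\lambda(x;t).
\]
\end{Corollary}

\begin{proof}
Let $UA=\Psi(ST)$. As $\psi(ST)=\phi(UA)$, the statistics $\nbar$ and $\wgt$
agree. The $r$th letter occurs on both diagonals $q$ and $q+1$ exactly when $UA$
has a positive zero at $(r,q)$. The two boxes then lie in rows $d_{rq}$ and
$d_{r,q+1}=d_{rq}-c_{rq}$, so they are horizontally adjacent if $c_{rq}=0$ and
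vertically adjacent if $c_{rq}=1$. Since $c_{rq}=c_{r-1,q}$ at a zero,
(\ref{ssi}) gives $\var(ST)=\ssi(UA)$. It also follows that $\str(ST)$ counts
the maximal runs of $1$'s in the rows of $\phi(UA)$, and hence the entries $1$
of $UA$. There are $\nneg(UA)+n$ of these, by (UA4). Now apply
Theorems~\ref{bij} and~\ref{enum}.
\end{proof}

Finally, taking $\lambda=\emptyset$ and $x_1=\cdots=x_n=1$ in
Theorem~\ref{enum} gives the weighted count of ordinary UASMs. Its case $t=1$
was conjectured by Propp and proved by Eisenk\"olbl and by Chapman;
see~\cite{HK05}.

\begin{Corollary}
For every $n\geq1$,
\[
\sum_{UA\in\cUA^\delta(2n)}t^{\ssi(UA)+\nbar(UA)}(1+t)^{\nneg(UA)}=(1+t)^{n^2},
\qquad
\sum_{UA\in\cUA^\delta(2n)}2^{\nneg(UA)}=2^{n^2}.
\]
\end{Corollary}

\end{document}
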